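\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\X}{\bar X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\hmu}{\hat\mu}

\title{A Short Proof of Cuntz Duality for Fractal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the invariant measure of an affine system in $\br^n$ built from a lattice and a generalized Hadamard matrix of order $N$. The main theorem of Jorgensen and Pedersen's \emph{Harmonic analysis of fractal measures} provides a dual pair of representations of the Cuntz algebra $\cO_N$ on $L^2(\mu)$, together with orthogonality relations for exponentials. We obtain both representations and all these relations from one observation: a certain isometry has dense range. The argument takes a few lines and needs no information about overlaps. A short count then removes the totality hypothesis of the theorem. The last sentence of the theorem, that the canonical orthogonal exponentials are maximal when the system is irreducible, is false. We give counterexamples, show that maximality is equivalent to completeness, and prove that it does hold after the system is iterated and its frequency digits are suitably translated. The partial converse in the same paper is also corrected and given a short proof.
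\end{abstract}

\maketitle

\section{Introduction}

This note concerns the work of Jorgensen and Pedersen \cite{JP1,JP2} on affine systems $s=(R,B,L,K)$ and their measures $\mu$. The terminology is recalled in Section 2. Suppose that $s$ is selfadjoint and of Hadamard type, that $K$ is minimal and $K^\circ$ is total, and that $N=|B|<|\det R|$. Their main theorem, \cite[Theorem 6.1]{JP2}, then makes \emph{three assertions}:
\begin{enumerate}
\item[(i)] $L^2(\mu)$ carries a \emph{dual pair of representations} of the algebra $\cO_N$ of Cuntz \cite{Cu};
\item[(ii)] $s$ is $\Lambda$-\emph{orthogonal}, and the exponentials with frequencies in a canonical set $\cL(L)$ are orthogonal;
\item[(iii)] if $s$ is irreducible, the orthogonal set $\cL(L)$ is \emph{maximal}.
\end{enumerate}

In \cite{JP2}, assertion (i) is quoted from \cite[Theorem 4.1]{JP1}. The shortest complete route to it that we know in the later literature has two stages. One first proves that the $N$ pieces of the attractor overlap in $\mu$-null sets. Dutkay, Haussermann and Lai \cite[Section 2]{DHL} do this through the strong open set condition, using theorems of Lagarias and Wang \cite{LaWa} and of He and Lau \cite{HL}. One then defines an expanding map almost everywhere on the attractor, forms weighted composition operators, computes their adjoints, and checks the Cuntz relations; see \cite[Proposition 1.4]{DJ1} and \cite[Section 2]{DPS}.

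Our proof of (i) and (ii), in Section 3, dispenses with both stages. Selfsimilarity gives an isometry $W$, and the Hadamard matrix gives a unitary $M$. A one-line identity shows that $W$ has dense range. The two representations are then the columns of the unitaries $W^*$ and $W^*M$. The isometry $W$ is the column isometry of Jorgensen, Kornelson and Shuman \cite{JKS}, who relate its surjectivity to the absence of overlap, and the use of unitary matrix functions to produce Cuntz relations is familiar from \cite{BJ}. The simplification lies in reading off the surjectivity of $W$ from $M$. We have not been able to compare this with the original argument in \cite{JP1}.

Assertion (iii) cannot be proved, because it is \emph{false}. It fails for $R=4$, $B=\{0,\frac12\}$, $L=\{0,3\}$, and also for the three-dimensional example of \cite{JP2} itself (Section 6). The obstruction is an extreme cycle, well known in the completeness problem from \cite{LW,DJ2}. Section 5 supplies two substitutes: a necessary and sufficient condition for maximality, and a proof that maximality can always be achieved, for the same measure and lattice, by iterating the system and translating its frequency digits.

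The proof of (i) and (ii) is complete at the end of Theorem \ref{main}. Apart from textbook facts, no cited result is used in any proof below.

\section{Basic Assumptions}

A \emph{system} $s=(R,B,L,K)$ consists of a real $n\times n$ matrix $R$ whose eigenvalues have modulus greater than $1$, finite sets $B,L\subset\br^n$ containing $0$, and a lattice $K$ of rank $n$. We write $N=|B|$, $R^*$ for the transpose, $K^\circ$ for the dual lattice, and
\[
\sigma_bx=R^{-1}x+b,\qquad \tau_\ell t=R^*t+\ell,\qquad e_t(x)=e^{2\pi i\,t\cdot x}.
\]
The system is \emph{selfadjoint} if
\begin{equation}\label{sa}
RK\subset K,\qquad RB\subset K,\qquad L\subset K^\circ.
\end{equation}
Then also $R^*K^\circ\subset K^\circ$, so each $\tau_\ell$ maps $K^\circ$ into itself. The system is of \emph{Hadamard type} if $|L|=N$ and $N^{-1/2}U$ is unitary, where $U=(e_\ell(b))_{b\in B,\,\ell\in L}$. It is \emph{irreducible} if no proper $R$-invariant subspace contains $B$. The lattice $K$ is \emph{minimal} if no proper sublattice of rank $n$ satisfies \eqref{sa}.

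The measure $\mu$ of Hutchinson \cite{Hu} is the distribution of $\sum_{j\ge0}R^{-j}b_j$, where the $b_j$ are independent and uniform in $B$. It lives on the compact set $\X=\bigcup_b\sigma_b\X$ of all such sums. Conditioning on $b_0$ gives
\begin{equation}\label{inv}
\int f\,d\mu=\frac1N\sum_{b\in B}\int f\circ\sigma_b\,d\mu
\end{equation}
for Borel functions $f$ that are nonnegative or bounded. Put $\cH=L^2(\mu)$ and $\hmu(t)=\int e_t\,d\mu$, so that $\langle e_\lambda,e_t\rangle=\hmu(t-\lambda)$. Put also $\cB(t)=N^{-1}\sum_be_t(b)$. For a selfadjoint system, \eqref{inv} and \eqref{sa} give
\begin{equation}\label{ft}
\hmu(t)=\cB(t)\,\hmu(R^{*-1}t),\qquad \cB(t+R^*\gamma)=\cB(t)\quad(\gamma\in K^\circ),
\end{equation}
where $R^{*j}$ stands for $(R^*)^j$.

A set of frequencies is called \emph{orthogonal}, or \emph{total}, if the corresponding exponentials are pairwise orthogonal, or span a dense subspace of $\cH$. The two sets of interest are
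\[
\Lambda=L+R^*K^\circ,\qquad
\cL(L)=\{\tau_{\ell_0}\cdots\tau_{\ell_m}(0): m\ge0,\ \ell_j\in L\}.
\]
As in \cite[(5.6), (6.2)]{JP2}, the system is $\Lambda$-\emph{orthogonal} if $e_{\tau_\ell\gamma}\perp e_{\tau_{\ell'}\gamma'}$ whenever $\ell\ne\ell'$ in $L$ and $\gamma,\gamma'\in K^\circ$. Equivalently,
\begin{equation}\label{lo}
\hmu(\ell-\ell'+R^*\gamma)=0\qquad(\ell\ne\ell'\text{ in }L,\ \gamma\in K^\circ).
\end{equation}

A representation of $\cO_N$ is given by $N$ operators $V_i$ satisfying the \emph{Cuntz relations} $V_i^*V_j=\delta_{ij}I$ and $\sum_iV_iV_i^*=I$. A \emph{dual pair} \cite[(6.4)--(6.6)]{JP2} consists of two such families $\{S_b\}_{b\in B}$ and $\{T_\ell\}_{\ell\in L}$ on $\cH$ such that, for $f\in\cH$ and $\gamma\in K^\circ$,
\begin{equation}\label{dual}
S_b^*f=N^{-1/2}f\circ\sigma_b,\qquad
T_\ell e_\gamma=e_{\tau_\ell\gamma},\qquad
S_b^*T_\ell f=N^{-1/2}(e_\ell\circ\sigma_b)f.
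\end{equation}

\section{Dual Pairs of Representations}

The following theorem contains assertions (i) and (ii).

\begin{theorem}\label{main}
Let $s$ be selfadjoint and of Hadamard type, with $K^\circ$ total. Then $\cH$ carries a dual pair of representations of $\cO_N$. Moreover $s$ is $\Lambda$-orthogonal, $\Lambda$ is total, and $\cL(L)$ is orthogonal.
\end{theorem}

\begin{proof}
Let $\cH^B$ and $\cH^L$ be the orthogonal sums of copies of $\cH$ indexed by $B$ and $L$, with coordinate inclusions $J_b$ and $J'_\ell$. Define $W:\cH\to\cH^B$ and $M:\cH^L\to\cH^B$ by
\[
(Wf)_b=N^{-1/2}f\circ\sigma_b,\qquad
(Mg)_b=N^{-1/2}\sum_{\ell\in L}(e_\ell\circ\sigma_b)\,g_\ell.
\]
By \eqref{inv}, applied to $|f|^2$, the map $W$ is a well defined isometry. The operator $M$ is unitary, since it acts at the point $x$ by the unitary matrix $N^{-1/2}U\operatorname{diag}(e_\ell(R^{-1}x))$.

For $\gamma\in K^\circ$ we have $R^*\gamma\cdot\sigma_bx=\gamma\cdot x+\gamma\cdot Rb\equiv\gamma\cdot x\pmod 1$. Hence
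\begin{equation}\label{key}
We_{\tau_\ell\gamma}=MJ'_\ell e_\gamma\qquad(\ell\in L,\ \gamma\in K^\circ).
\end{equation}
As $K^\circ$ is total, the vectors on the right span a dense subspace of $\cH^B$. So the isometry $W$ has dense range, and is therefore unitary. Set
\[
S_b=W^*J_b,\qquad T_\ell=W^*MJ'_\ell.
\]
Coordinate inclusions satisfy the Cuntz relations, and composing on the left with a unitary preserves them. The three formulas \eqref{dual} are $S_b^*=J_b^*W$, the identity \eqref{key}, and $S_b^*T_\ell=J_b^*MJ'_\ell$.

The range of $T_\ell$ is the closed span of the $e_{\tau_\ell\gamma}$, $\gamma\in K^\circ$, and $\cH$ is the orthogonal sum of these ranges. Thus $s$ is $\Lambda$-orthogonal and $\Lambda$ is total. Finally, $e_\lambda=T_{\ell_0}\cdots T_{\ell_m}e_0$ for $\lambda=\tau_{\ell_0}\cdots\tau_{\ell_m}(0)$. After zeros are appended, two distinct points of $\cL(L)$ come from distinct words of equal length, and the corresponding products of the $T_\ell$ have orthogonal ranges.
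\end{proof}

There is an equally short converse.

\begin{theorem}\label{conv}
Let $s$ be selfadjoint and $\Lambda$-orthogonal, with $K^\circ$ total. Then the columns of $U$ are orthogonal, and $s$ is of Hadamard type if and only if $\Lambda$ is total.
\end{theorem}

\begin{proof}
Let $\ell\ne\ell'$ and $t=R^{*-1}(\ell-\ell')$. By \eqref{ft} and \eqref{lo}, $\cB(\ell-\ell')\,\hmu(t+\gamma)=0$ for all $\gamma\in K^\circ$. By totality, some $\hmu(t+\gamma)=\langle e_{-\gamma},e_t\rangle$ is nonzero. Hence $\cB(\ell-\ell')=0$. So the columns are orthogonal, and $|L|\le N$.

Suppose that $\Lambda$ is total and that $\sum_ba_be_\ell(b)=0$ for all $\ell\in L$. The operator $Af=\sum_ba_b\,f\circ\sigma_b$ is bounded on $\cH$ by \eqref{inv}, and
\[
Ae_t=\Bigl(\sum_ba_be_t(b)\Bigr)e_{R^{*-1}t}\qquad(t\in\br^n).
\]
This vanishes for $t\in\Lambda$, because $e_{\tau_\ell\gamma}(b)=e_\ell(b)$. So $A=0$, and $\sum_ba_be_t(b)=0$ for every $t$. Distinct characters of $\br^n$ are linearly independent, so all $a_b=0$. The rows of $U$ are thus independent, $|L|=N$, and $s$ is of Hadamard type. The other implication is part of Theorem \ref{main}.
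\end{proof}

\begin{remark}\label{rem}
The partial converse \cite[Theorem 5.2]{JP2} assumes that $\cL(L)$ is maximal (Definition \ref{max}), instead of that $\Lambda$ is total. Its proof uses the totality of $\Lambda$, which is inferred there from that of $K^\circ$. Section 6.3 shows that this inference, and the statement itself, can fail. By Theorem \ref{conv}, the totality of $\Lambda$ is exactly the missing hypothesis, and maximality is then superfluous.
\end{remark}

\section{Iteration Systems}

In this section $s$ is selfadjoint and of Hadamard type, but $K^\circ$ need not be total. For $p\ge1$, put
\[
B_p=B+R^{-1}B+\dots+R^{-(p-1)}B,\qquad L_p=L+R^*L+\dots+R^{*(p-1)}L.
\]

\begin{lemma}\label{iter}
We have $|B_p|=|L_p|=N^p$. Let $L'$ be obtained by moving each nonzero point of $L_p$ by some element of $R^{*p}K^\circ$. Then $(R^p,B_p,L',K)$ is selfadjoint and of Hadamard type, and its measure is $\mu$.
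\end{lemma}

\begin{proof}
Index the matrix $(e_\lambda(\beta))$ by the words defining $\beta=\sum_{j<p}R^{-j}b_j$ and $\lambda=\sum_{j<p}R^{*j}\ell_j$. The inner product of two distinct columns is
\[
N^p\prod_{j<p}\cB\bigl(R^{*-j}(\lambda-\tilde\lambda)\bigr).
\]
At the first $j$ with $\ell_j\ne\tilde\ell_j$, the factor equals $\cB(\ell_j-\tilde\ell_j)=0$, by \eqref{ft}. So the matrix is a multiple of a unitary. In particular, distinct words give distinct points $\beta$, and distinct points $\lambda$. Since $R^pB_p\subset K$, the new system is selfadjoint, and passing from $L_p$ to $L'$ does not change the matrix. Grouping the series $\sum R^{-j}b_j$ in blocks of $p$ terms shows that the measure is $\mu$.
\end{proof}

The route through \cite{DHL} does not require totality. The next result shows that this extra generality can also be had without open sets or tiles. The principle behind it, that overlaps are null when points have finitely many addresses, can be found in \cite[Section 1.4]{Ki}. It is not needed in the later sections.

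\begin{proposition}\label{nototal}
Apart from the totality of $\Lambda$, the conclusions of Theorem \ref{main} hold without the assumption that $K^\circ$ is total.
\end{proposition}

\begin{proof}
It suffices to show that $W$ is onto. For $w\in B^p$ let $\sigma_w$ be the corresponding composition of $p$ maps $\sigma_b$, and let
\[
u_p(x)=\#\{w\in B^p:\sigma_w^{-1}x\in\X\}.
\]
The points $\sigma_w^{-1}x=R^p(x-\beta)$, $\beta\in B_p$, are distinct and congruent modulo $K$, by Lemma \ref{iter}. Hence $u_p\le|K\cap(\X-\X)|$ for all $p$. Also $u_p\ge1$ on $\X$, and $u_{p+1}=\sum_{c\in B}u_p\circ\sigma_c^{-1}$. By \eqref{inv},
\[
\int u_{p+1}\,d\mu=\frac1N\sum_{b,c}\int u_p\circ\sigma_c^{-1}\circ\sigma_b\,d\mu
\ \ge\ \int u_p\,d\mu+\frac1N\sum_{b\ne c}\mu(\sigma_b^{-1}\sigma_c\X).
\]
The integrals are bounded in $p$, so $\mu(\sigma_b^{-1}\sigma_c\X)=0$ for $b\ne c$.

Given $c\in B$ and $g\in\cH$, choose a Borel representative of $g$ vanishing off $\X$, and put $f=N^{1/2}g\circ\sigma_c^{-1}$. Then $f\circ\sigma_c=N^{1/2}g$, and $f\circ\sigma_b=0$ almost everywhere for $b\ne c$. So $f\in\cH$ by \eqref{inv}, and $Wf=J_cg$.
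\end{proof}

\section{Orthogonal Exponentials}

We turn to assertion (iii). Throughout this section, $s$ satisfies the hypotheses of Theorem \ref{main}.

\begin{definition}\label{max}
The orthogonal set $\cL(L)$ is \emph{maximal} if no exponential $e_t$, $t\in\br^n$, is orthogonal to all $e_\lambda$, $\lambda\in\cL(L)$.
\end{definition}

Fix a norm on $\br^n$ in which $R^{*-1}$ has operator norm $\theta<1$. The maps $\tau_\ell^{-1}$ are then $\theta$-contractions. They map every sufficiently large closed ball about $0$ into itself, and likewise the compact \emph{dual attractor}
\[
\X(L)=\Bigl\{-\sum_{j\ge1}R^{*-j}\ell_j:\ell_j\in L\Bigr\}.
\]
Let $P$ be the projection onto the closed span of $\{e_\lambda:\lambda\in\cL(L)\}$, and put
\[
Q(t)=\|Pe_t\|^2=\sum_{\lambda\in\cL(L)}|\hmu(t-\lambda)|^2.
\]
Then $Q$ is continuous, $0\le Q\le1=Q(0)$, and $\cL(L)$ is maximal exactly when $Q$ has no zero. The following identity is due to Jorgensen and Pedersen \cite{JP3}.

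\begin{lemma}
For all $t\in\br^n$,
\begin{equation}\label{avg}
Q(t)=\sum_{\ell\in L}|\cB(t-\ell)|^2\,Q(\tau_\ell^{-1}t),\qquad
\sum_{\ell\in L}|\cB(t-\ell)|^2=1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ft},
\begin{equation}\label{step}
\hmu(t-\tau_\ell\lambda)=\cB(t-\ell)\,\hmu(\tau_\ell^{-1}t-\lambda)\qquad(\lambda\in K^\circ).
\end{equation}
The set $\cL(L)$ is the union of the sets $\tau_\ell\cL(L)$, which are disjoint by $\Lambda$-orthogonality. This gives the first formula. The second is Parseval's identity for the unit vector $N^{-1/2}(e_t(b))_{b\in B}$ and the columns of $N^{-1/2}U$.
\end{proof}

The next proof follows a minimum of $Q$ along the maps $\tau_\ell^{-1}$, a device used for the completeness problem in \cite{LW} and \cite[Section 3]{DPS}.

\begin{theorem}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\cL(L)$ is maximal;
\item[(b)] $\{e_\lambda:\lambda\in\cL(L)\}$ is an orthonormal basis of $\cH$;
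\item[(c)] $Q$ has no zero on $\X(L)$.
\end{enumerate}
In particular, all three hold if $\hmu$ has no zero on $\X(L)$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $D$ be a closed ball about $0$ that every $\tau_\ell^{-1}$ maps into itself, and let $t_0$ minimize $Q$ on $D$. By (a), $\hmu(t_0-\lambda)\ne0$ for some $\lambda=\tau_{\ell_0}\cdots\tau_{\ell_m}(0)$. Put $\ell_j=0$ for $j>m$, and $t_{j+1}=\tau_{\ell_j}^{-1}t_j$ for $j\ge0$. Repeated use of \eqref{step} gives $\cB(t_j-\ell_j)\ne0$ for all $j$. By \eqref{avg} and induction, every $t_j$ minimizes $Q$ on $D$. But $t_j\to0$, so the minimum is $Q(0)=1$. Since $D$ can be arbitrarily large, $Pe_t=e_t$ for all $t$. By the Stone--Weierstrass theorem, $P=I$.

(b)$\Rightarrow$(c). Here $Q\equiv1$.

(c)$\Rightarrow$(a). If $Q(t)=0$, then \eqref{avg} gives $Q(\tau_\ell^{-1}t)=0$ for some $\ell$. Repeating this, we obtain zeros of $Q$ whose distance to $\X(L)$ tends to $0$. By compactness, $Q$ has a zero on $\X(L)$.

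The last statement follows from $Q\ge|\hmu|^2$.
\end{proof}

That last statement is essentially the completeness criterion of Strichartz \cite{St}. It leads to a true form of assertion (iii), which needs neither irreducibility nor $N<|\det R|$. The idea of translating frequency digits away from the zeros of $\hmu$ is taken from \cite[Section 4]{DHL}, where a sequence of digit sets is used. Here one set suffices.

\begin{theorem}\label{repair}
For every sufficiently large $p$, the set $L'$ in Lemma \ref{iter} can be chosen so that the set $\cL(L')$ of the system $(R^p,B_p,L',K)$ is maximal. Its exponentials then form an orthonormal basis of $L^2(\mu)$.
\end{theorem}

\begin{proof}
The set $G=\{t:\hmu(t)\ne0\}$ is open and contains $0$. No $e_t$ is orthogonal to all $e_\gamma$, $\gamma\in K^\circ$, so $G+K^\circ=\br^n$. Cover $\X(L)$ by finitely many closed balls, each having a $K^\circ$-translate inside $G$. These translates, together with $0$, form a compact set $C\subset G$ with $\X(L)\subset C+K^\circ$.

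For $\lambda\in L_p$ we have $-R^{*-p}\lambda\in\X(L)$. We can therefore choose $L'$ with $-R^{*-p}L'\subset C$. Every point of the new dual attractor then has the form $\sum_{j\ge0}R^{*-pj}c_j$ with $c_j\in C$. Its distance from $C$ is at most
\[
\frac{\theta^p}{1-\theta^p}\,\max_{c\in C}\|c\|.
\]
As $C$ does not depend on $p$, the new dual attractor lies in $G$ for large $p$. Now apply Theorem \ref{crit} to the new system.
\end{proof}

\section{Examples}

\subsection{Two Tests}
If $\mu$ is concentrated on a half-open fundamental parallelepiped of $K$, then $K^\circ$ is total. Indeed, $\mu$ may then be regarded as a measure on the torus $\br^n/K$, and the trigonometric polynomials are dense in its $L^2$-space.

Next, in the setting of Theorem \ref{main}, suppose that
\begin{equation}\label{fix}
\tau_\ell t=t\qquad\text{for some } t\in K^\circ \text{ and } \ell\in L\setminus\{0\}.
\end{equation}
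Then $\cL(L)$ is \emph{not} maximal. To see this, take $\lambda\in\cL(L)$ and write $e_\lambda=T_{\ell_0}\cdots T_{\ell_m}e_0$ with $\ell_m=0$. We also have $e_t=T_\ell^{m+1}e_t$. The two words differ, so $e_t\perp e_\lambda$.

\subsection{Failure of Maximality}
Take
\[
n=1,\qquad R=4,\qquad B=\{0,\tfrac12\},\qquad L=\{0,3\},\qquad K=2\bz.
\]
This system is selfadjoint, irreducible and of Hadamard type, and $N=2<4$. The lattice is minimal because $RB$ generates it, and $K^\circ$ is total because $\X\subset[0,\frac23]$. So every hypothesis of \cite[Theorem 6.1]{JP2} holds. But $\tau_3(-1)=-1$, so $\cL(L)$ is not maximal. The incompleteness of this set is known; see \cite{DJ2}. The argument in \cite{JP2} requires the points in its formula (6.12) to be distinct. For $t=-1$ the digit $3$ is forced at every step, and all these points equal $-4$.

The example of \cite[Section 7.4]{JP2} has $R=2I_3$, $K=\bz^3$, and
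\begin{align*}
B&=-\tfrac12\{(0,0,0),(1,0,0),(0,1,0),(0,0,1)\},\\
L&=-\{(0,0,0),(1,1,0),(1,0,1),(0,1,1)\}.
\end{align*}
It is selfadjoint, irreducible and of Hadamard type, and $N=4<8$. The set $RB$ generates $K$, and $\mu$ is concentrated on $(-1,0]^3$. Again every hypothesis holds, while \eqref{fix} is satisfied by $t=-\ell$ for any nonzero $\ell\in L$. This last fact uses only $R=2I_3$, so no other admissible choice of $L$ helps. Thus one cannot always take $p=1$ in Theorem \ref{repair}.

\subsection{Failure of the Partial Converse}
Take $R=10$, $L=\{0,1\}$ and $K=\bz$, with the two digit sets
\[
B^{(0)}=\tfrac1{10}\{0,5\},\qquad B^{(1)}=\tfrac1{10}\{0,1,3,5,6,8\}.
\]
Both systems are selfadjoint. Both attractors lie in $[0,\frac89]$, so $K^\circ$ is total for each. With $z=e^{2\pi it/10}$, the two functions $\cB$ are
\[
\tfrac12(1+z^5)\qquad\text{and}\qquad\tfrac16(1+z^5)(1+z+z^3).
\]
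If $|z|=1$ and $1+z+z^3=0$, then $z$ and $z^3$ are both primitive cube roots of unity, which is impossible. So both functions vanish exactly at the odd integers. By \eqref{ft}, and since $\hmu(10^{-j}t)\to1$, both transforms $\hmu$ have the zero set $\{10^jm:j\ge0,\ m\text{ odd}\}$.

The first system is of Hadamard type, and $\X(L)\subset[-\frac19,0]$ contains no zero of $\hmu$. By Theorems \ref{main} and \ref{crit}, it is $\Lambda$-orthogonal, and $\cL(L)$ is orthogonal and maximal. These properties depend on $\mu$ only through the zero set of $\hmu$, so the second system has them too. It therefore satisfies all hypotheses of \cite[Theorem 5.2]{JP2}, although $|B^{(1)}|=6$ and $|L|=2$.

\section{Concluding Remarks}

By Theorem \ref{main} and Proposition \ref{nototal}, the dual pair and the orthogonality relations depend only on the lattice conditions \eqref{sa} and the Hadamard property. Minimality of $K$, irreducibility, and the inequality $N<|\det R|$ play no role in them, and by Section 6.2 these conditions do not ensure maximality.

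Totality of $K^\circ$ is exactly the right hypothesis for Theorem \ref{repair}, since the basis obtained there has its frequencies in $K^\circ$. So every system covered by \cite[Theorem 6.1]{JP2} has, besides its dual pair, an orthonormal basis of exponentials. The first singular measures with such bases were found by Jorgensen and Pedersen in \cite{JP3}. That a basis exists even without totality is the deeper main theorem of \cite{DHL}, which is neither used nor reproved here.

\end{document}
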